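\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Right inverses on real analytic functions]{A surjective differential operator on the real analytic functions has a continuous linear right inverse unless its principal part has an elliptic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq 2$ we prove that a constant coefficient differential operator $P(D)$ has a continuous linear right inverse on the space $\A(\R^d)$ of real analytic functions if and only if it is surjective and its principal part has no elliptic factor. Equivalently, the augmented operator $P^+(D)$ is surjective on $\A(\R^{d+1})$. This solves the right inverse problem of L.~Schwartz for real analytic functions on $\R^d$.
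\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $P\in\C[X_1,\ldots,X_d]$ have degree $m\geq 1$ and principal part $P_m$, and let $P(D)$, with $D_j=-i\partial_j$, act on the space $\A(\R^d)$ of real analytic functions. As in \cite{Kalmes} we write $P^+$ for $P$ regarded as a polynomial in $d+1$ variables and call $P^+(D)$ the augmented operator. An \emph{elliptic factor} of $P_m$ is a non-constant factor without zeros in $\R^d\setminus\{0\}$.

L.~Schwartz asked when the equation $P(D)u=f$ has a solution depending linearly and continuously on $f$. Meise, Taylor, and Vogt \cite{MTV90} gave the answer for smooth functions and distributions. Momm \cite{Momm} treated holomorphic functions on convex domains, and Langenbruch \cite{Langenbruch} convolution operators on real analytic functions of one variable. For $\A(\R^d)$ the problem has, as far as we know, remained open. The usual tools are missing here, since this space has neither partitions of unity nor a basis \cite{DV}.

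The surjective operators on $\A(\R^d)$ were characterized by H\"ormander \cite{Hoermander73}. If $P_m$ is hyperbolic, the Cauchy problem provides a right inverse \cite{BS73}. If $P$ is elliptic there is none, because complemented Fr\'echet subspaces of $\A(\R^d)$ are finite dimensional \cite{DV}.

A general necessary condition comes from parameter dependence: a right inverse makes $P^+(D)$ surjective on $\A(\R^{d+1})$. By Doma\'nski \cite{Domanski} the latter holds precisely when $P_m(D)$ has a continuous linear right inverse on $C^\infty(\R^d)$. By \cite{MTV98} and \cite{Hoermander73} this in turn means that $P(D)$ is surjective on $\A(\R^d)$ and $P_m$ has no elliptic factor. We believe that Vogt also obtained this necessary condition, and we claim no novelty for it. These results do not decide whether, for instance, $D_1^2+D_2^2-D_3^2-D_4^2$ has a right inverse on $\A(\R^4)$.

In this paper we show that the necessary condition is sufficient, in every dimension and for arbitrary multiplicities and lower order terms (Theorem \ref{main}). Open sets other than $\R^d$ are not treated.

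Our argument has a feature in common with the counterexample of Kalmes \cite{Kalmes} to a problem of Bonet and Doma\'nski \cite{Bonet}. At large scales $P$ looks like $P_m$, whatever its lower order terms are. In \cite{Kalmes} this produces an obstruction. Here it serves to carry estimates from the zeros of $P_m$ to those of $P$ and to expand zero solutions in waves with real phase. The main new step is Proposition \ref{key}. There we join a function $f$ to its germ at the origin through the dilates $f(t\,\cdot)$, and we let $t$ depend on the phase of the wave.

\section{Notation and auxiliary results}

We write $z=(z',z_d)$, $z\cdot\zeta=\sum z_j\zeta_j$, and $\|u\|_M=\sup_M|u|$. The complex zero sets of $P$ and $P_m$ are denoted by $V$ and $V_0$. Let $B_r$ be the open ball of radius $r$ about $0$ in $\C^d$, let $Q_\rho=[-\rho,\rho]^d$, and let $K^\delta$ be the open complex $\delta$-neighbourhood of a compact set $K$.

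The space $\A(Q_\rho)=\operatorname{ind}_\delta H^\infty(Q_\rho^\delta)$ is a (DFS)-space, so each of its bounded sets is bounded in some $H^\infty(Q_\rho^\delta)$. The topology of $\A(\R^d)=\operatorname{proj}_\rho\A(Q_\rho)$ is also the inductive limit topology of the spaces $H(U)$, where $U$ runs through the complex neighbourhoods of $\R^d$ \cite{Martineau}. An index $P$ marks the subspace of zero solutions of $P(D)$. We only add and compare analytic functions on convex sets containing $0$, so identities need only be checked near $0$.

A function on $V_0$ is called plurisubharmonic (psh) if it is locally bounded above, psh at the regular points, and equal at each singular point to its upper limit along the regular points. The following is H\"ormander's criterion \cite{Hoermander73} for $\R^d$.

\begin{theo}\label{PL}
$P(D)$ is surjective on $\A(\R^d)$ if and only if there is $A\geq1$ such that every psh function $v$ on $V_0$ with $v(\zeta)\leq|\zeta|$ on $V_0$ and $v\leq0$ on $V_0\cap\R^d$ satisfies $v(\zeta)\leq A|\Im\zeta|$ on $V_0$.
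\end{theo}

We need three more classical facts. First, let $v\leq M_1$ be psh on a ball of radius $r$ about a real point $a$, with $v\leq M_0\leq M_1$ at the real points. Harmonic measure in a half disc gives
\begin{equation}\label{two constants}
v(z)\leq M_0+3(M_1-M_0)|\Im z|/r,\qquad|z-a|<r/2.
\end{equation}
Second, $P(D)$ is surjective on $H(U)$ for every open convex $U\subseteq\C^d$ \cite{Malgrange}. Third, let $P$ be irreducible, let $K\ni0$ be compact and convex in $\C^d$, and set $h_K(\zeta)=\sup_{z\in K}\log|e^{iz\cdot\zeta}|$. By the fundamental principle \cite{Ehrenpreis}, every $u\in H^\infty_P(K^\delta)$ equals $\int_Ve^{iz\cdot\zeta}d\nu(\zeta)$ near $K$ for a measure $\nu$ with $\int e^{h_K(\zeta)+\delta|\zeta|/2}d|\nu|<\infty$. The Banach--Steinhaus theorem then yields a constant $C$ such that for all these $u$ and all polynomials $F$
\begin{equation}\label{fundamental}
|F(D)u(0)|\leq C\|u\|_{K^\delta}\sup_V|F|e^{-h_K}.
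\end{equation}

The next two lemmas are essentially known, see \cite{Hoermander73} and \cite{MTV98}.

\begin{lem}\label{real points}
Let $P(D)$ be surjective on $\A(\R^d)$, and let $Z$ be an irreducible component of $V_0$ which contains a real point $\xi\neq0$. Then $Z\cap\R^d$ is Zariski dense in $Z$.
\end{lem}

{\sc Proof.} Otherwise some polynomial $g$ vanishes on $V_0\cap\R^d$ but not identically on $Z$. We may assume $|\xi|=1$ and $\log|g(\zeta)|\leq|\zeta|/2$. Apply Theorem \ref{PL} to $\max\{0,\varepsilon\log|g(\zeta)|+\frac12\Re\zeta\cdot\xi\}$ and let $\varepsilon\to0$. We get $\frac12\Re\zeta\cdot\xi\leq A|\Im\zeta|$ on $Z\setminus\{g=0\}$, hence on $Z$. This is false at $\xi$.\hfill$\square$

\begin{lem}\label{limit}
Let $t_j\to\infty$ and $V_j=t_j^{-1}V$. Let $u_j\geq0$ be continuous psh functions on $\C^d$ with $\sup_j\sup_{V_j\cap B_r}u_j<\infty$ for every $r$. Then
\[v(\zeta):=\sup\{\limsup_j u_j(\zeta_j);\ \zeta_j\in V_j,\ \zeta_j\to\zeta\}\]
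is psh on $V_0$.
\end{lem}

{\sc Proof.} Since $t_j^{-m}P(t_j\,\cdot)\to P_m$, every point of $V_0$ is the limit of a sequence $\zeta_j\in V_j$, and all accumulation points of such sequences lie in $V_0$. A diagonal argument shows that $v$ is upper semicontinuous.

Fix $a\in V_0$. Choose coordinates with $P_m(e_d)\neq0$, and with $e_d$ transversal to $V_0$ at $a$ if $a$ is regular. Take a small closed disc $S$ about $a_d$ containing no other zero of $P_m(a',\cdot)$, and a small ball $\Omega$ about $a'$ such that $P_m$ has no zero in $\overline\Omega\times\partial S$. For large $j$ the set $V_j\cap(\Omega\times S)$ is a branched covering of $\Omega$, so
\begin{equation}\label{fibre}
U_j(z'):=\max\{u_j(z',w);\ (z',w)\in V_j,\ w\in S\}
\end{equation}
is psh on $\Omega$. So is the upper semicontinuous regularization $U$ of $\limsup U_j$. By Hartogs' lemma $\limsup U_j(z_j')\leq U(z')$ whenever $z_j'\to z'$, and a diagonal argument gives a sequence with equality. Hence $U(z')$ is the maximum of $v$ over the points $(z',w)\in V_0$ with $w\in S$.

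If $a$ is regular there is just one such point, so $v$ is psh near $a$. In any case $v(a)=U(a')$ is the upper limit of $U$ along the complement of the branch locus of $V_0$, and thus the upper limit of $v$ along regular points.\hfill$\square$\\

For the rest of this section we assume:
\begin{equation}\label{standing}
\begin{gathered}
P\text{ is irreducible},\quad P(D)\text{ is surjective on }\A(\R^d),\\
P_m\text{ has no elliptic factor},\quad P_m(e_d)\neq0.
\end{gathered}
\end{equation}
Let $V_0^*$ be the set of $z\in V_0$ for which $z'\neq0$ and $z'$ is not a zero of the discriminant, with respect to $z_d$, of the square-free part of $P_m$. This is a manifold, and its connected components are its intersections with the irreducible components of $V_0$.

By Lemma \ref{real points}, $V_0$ is invariant under conjugation and each component of $V_0^*$ contains a real point $a$, say with $|a|=1/2$. Near $a$ the set $V_0$ is a graph $z_d=\beta(z')$, with $\beta$ real for real $z'$. Choose one such $a$ in each component, together with a small closed real ball about $a'$. Let $E\subset V_0^*\cap\R^d\cap B_1$ be the union of the graphs over these balls, and $E^\circ$ the union of the graphs over their interiors.

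There is $\gamma>0$ such that for $b\in E$ the only zero of $\tau\mapsto P_m(b+\tau e_d)$ with $|\tau|\leq\gamma$ is $\tau=0$. Its multiplicity $\mu$ is locally constant on $E$. By Rouch\'e's theorem there is $\lambda_0\geq1$ such that, for complex $\lambda$ with $|\lambda|\geq\lambda_0$, the polynomial $\tau\mapsto P(\lambda b+\tau e_d)$ has exactly $\mu$ zeros with $|\tau|\leq\gamma|\lambda|$. We call them the \emph{small zeros}. They satisfy $|\tau/\lambda|^\mu\leq C/|\lambda|$, hence
\begin{equation}\label{small zeros}
|\tau|\leq C|\lambda|^{1-1/m}.
\end{equation}
We set
\[\Gamma:=\{(b,\lambda,\tau);\ b\in E,\ |\lambda|\geq2\lambda_0,\ |\tau|\leq\gamma|\lambda|,\ P(\lambda b+\tau e_d)=0\}.\]

Part i) of the next lemma follows \cite{Hoermander73}. Part ii) is a variant of the inequality of Sibony and Wong \cite{SW}.

\begin{lem}\label{estimates}
\begin{itemize}
\item[i)] For all $r,\ell,\delta>0$ there are $\delta',C>0$ such that every polynomial $F$ with $\log|F(\zeta)|\leq\min\{r|\zeta|,\ \ell|\Im\zeta|+\delta'|\zeta|\}$ on $V$ satisfies $\log|F(\zeta)|\leq Ar|\Im\zeta|+\delta|\zeta|+C$ on $V$.
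\item[ii)] For every $r>0$ there is $C$ such that every polynomial $F$ with $\log|F(\lambda b+\tau e_d)|\leq r|\lambda|$ on $\Gamma$ satisfies $\log|F(\zeta)|\leq C(1+|\zeta|)$ on $V$.
\end{itemize}
\end{lem}

{\sc Proof.} i) Suppose the claim fails for $\delta'=1/j$ and $C=j$, with a polynomial $F_j$ and a point $\zeta_j\in V$. Then $t_j:=|\zeta_j|\to\infty$, and we may assume $\zeta_j/t_j\to a\in V_0$. Lemma \ref{limit}, applied to $u_j=t_j^{-1}\log^+|F_j(t_j\,\cdot)|$, gives a psh function $v$ on $V_0$ with
\[v(z)\leq\min\{r|z|,\ell|\Im z|\},\qquad v(a)\geq Ar|\Im a|+\delta.\]
This contradicts Theorem \ref{PL} for $v/r$.

ii) If the claim fails, there are polynomials $F_j$ satisfying the hypothesis with
\[\kappa_j:=\sup_{\zeta\in V}\frac{\log^+|F_j(\zeta)|}{\max\{j,|\zeta|\}}>j.\]
The supremum is attained at some $\zeta_j$. Put $t_j=\max\{j,|\zeta_j|\}$ and $u_j=(\kappa_jt_j)^{-1}\log^+|F_j(t_j\,\cdot)|$. Then $u_j(z)\leq\max\{1,|z|\}$ on $V_j$ and $u_j(\zeta_j/t_j)=1$. So the function $v$ of Lemma \ref{limit} satisfies $0\leq v(z)\leq\max\{1,|z|\}$ and is not identically zero.

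Let $b\in E^\circ$ and $\lambda\neq0$, and form the functions (\ref{fibre}) at $a=\lambda b$. For real $x'$ near $b'$ and large $j$, the points occurring in $U_j(\lambda x')$ are of the form $t_j^{-1}(t_j\lambda\tilde b+\tau e_d)$ with $\tilde b=(x',\beta(x'))$ and $(\tilde b,t_j\lambda,\tau)\in\Gamma$. Thus $U_j(\lambda x')\leq r|\lambda|/\kappa_j$. By (\ref{two constants}) we get $U_j(\lambda z')\leq o(1)+C|\Im z'|$ near $b'$, so $v(\lambda b)=0$.

The function $\tilde v(z)=\max_\theta v(e^{i\theta}z)$ is psh on $V_0^*$, and $\sigma\mapsto\tilde v(e^\sigma z)$ is convex and non-decreasing on $\R$. By Kiselman's minimum principle \cite{Kiselman}, for $k>0$ the function
\[z\mapsto\inf_{\sigma\in\R}\big(\tilde v(e^\sigma z)-k\sigma\big)\]
is psh or identically $-\infty$ on each component of $V_0^*$. It equals $-\infty$ on $E^\circ$, which is non-pluripolar in each component. Hence it is $-\infty$ everywhere. Therefore $\sigma\mapsto\tilde v(e^\sigma z)$ has no positive slope $k$ and is constant, and so $v\leq\tilde v\leq1$.

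On a component of $V_0^*$, the maximum of $v$ over the fibres of $z\mapsto z'$ extends to a bounded psh function on $\C^{d-1}$, which must be constant. So $v$ attains its supremum on the component and is constant there. As $v=0$ on $E^\circ$, we find $v=0$ on $V_0^*$ and hence on $V_0$, a contradiction.\hfill$\square$

\begin{prop}\label{scalar}
Let $r>0$.
\begin{itemize}
\item[i)] There is $\rho\geq r$ such that for all $\ell,\delta>0$ there are $\delta',C>0$ with the following property. Every $u\in H_P^\infty(Q_\rho^\delta)$ is a sum $u=v+w$ with $v\in H_P^\infty(Q_\ell^{\delta'})$ and $w\in H_P^\infty(B_r)$, both of norm at most $C\|u\|_{Q_\rho^\delta}$.
\item[ii)] There are $r'\geq r$ and $C$ such that for every $w\in H_P^\infty(B_{r'})$ there is a measure $\nu$ on $\Gamma$ with
\[w(z)=\int_\Gamma e^{iz\cdot(\lambda b+\tau e_d)}\,d\nu\ \text{ near }0,\qquad\int_\Gamma e^{r|\lambda|}\,d|\nu|\leq C\|w\|_{B_{r'}}.\]
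\end{itemize}
\end{prop}

{\sc Proof.} i) Let $\rho=Ar$ and let $K$ be the closure of $Q_\rho^{\delta/2}$, so that $h_K(\zeta)\geq Ar|\Im\zeta|+\delta|\zeta|/2$. By (\ref{fundamental}) and Lemma \ref{estimates} i) there is $\delta'>0$ such that for all polynomials $F$
\[|F(D)u(0)|\leq C\|u\|_{Q_\rho^\delta}\sup_V|F|e^{-\phi},\qquad\phi(\zeta)=\min\{r|\zeta|,\ \sqrt d\,\ell|\Im\zeta|+\delta'|\zeta|\}.\]
The functions $Fe^{-\phi}$ vanish at infinity. The theorems of Hahn--Banach and Riesz give a measure $\nu$ on $V$ with $\int e^\phi d|\nu|\leq C\|u\|_{Q_\rho^\delta}$ and $F(D)u(0)=\int F\,d\nu$ for all $F$. Thus $u(z)=\int e^{iz\cdot\zeta}d\nu(\zeta)$ near $0$. Let $w$ be the integral over the set where $\phi(\zeta)=r|\zeta|$, and $v$ the integral over its complement.

ii) Let $K$ be the closed ball whose radius is the constant of Lemma \ref{estimates} ii), and take $r'\geq r$ with $K\subset B_{r'}$. Then
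\[|F(D)w(0)|\leq C\|w\|_{B_{r'}}\sup_\Gamma|F(\lambda b+\tau e_d)|e^{-r|\lambda|},\]
and we conclude in the same way.\hfill$\square$\\

If $P=P_m$, then $g(z\cdot b)$ is a zero solution for every $b\in E$ and every function $g$ of one variable. The following substitute for general $P$ lets a microdifferential operator act by integration from a base point, as in \cite{BS76}. The constants in the lemma do not depend on $p$.

\begin{lem}\label{waves}
For $p=(b,\lambda,\tau)\in\Gamma$ there are a linear operator $\Pi_p$, acting on functions of one variable which are holomorphic near $0$, and an entire zero solution $h_p$, both continuous in $p$, such that the following hold.
\begin{itemize}
\item[i)] Let $J\ni0$ be compact and convex in $\C$, and let $\delta,T>0$. For $g\in H^\infty(J^\delta)$ the function $\Pi_pg$ is a holomorphic zero solution on $\{z;\ z\cdot b\in J^{\delta/2},\ |z_d|<T\}$, and it is bounded there by $C_{J,\delta,T}|\lambda|^m\|g\|_{J^\delta}$.
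\item[ii)] $e^{iz\cdot(\lambda b+\tau e_d)}=\Pi_p(e^{i\lambda\,\cdot})(z)+h_p(z)$, and $\|h_p\|_{B_T}\leq C_T|\lambda|^m$ for all $T>0$.
\end{itemize}
\end{lem}

{\sc Proof.} For $|\omega|\geq\lambda_0$ let $N_b(\omega,\cdot)$ be the monic polynomial of degree $\mu$ whose zeros are the small zeros of $P(\omega b+\cdot\,e_d)$. Its coefficients are holomorphic in $\omega$ and continuous in $b$. Let $y(\omega,t)$ be the solution of
\[N_b(\omega,D_t)y=0,\qquad D_t^jy(\omega,0)=\tau^j\quad(0\leq j<\mu).\]
Then $y(\lambda,t)=e^{i\tau t}$ and
\begin{equation}\label{ode}
P(\omega b+e_dD_t)\,y(\omega,t)=0.
\end{equation}
Write the equation for $y$ as a first order system for the functions $|\omega|^{-j(1-1/m)}D_t^jy$. Then (\ref{small zeros}) gives $|y(\omega,t)|\leq C|\lambda|^m\exp(C|t||\omega|^{1-1/m})$.

Expand $y(\omega,t)=\sum_{k\in\mathbb Z}y_k(t)\omega^k$. Cauchy's inequalities on the circles $|\omega|=\max\{\lambda_0,k/\eta\}$ and $|\omega|=\lambda_0$ show that for $k\geq0$, $|t|\leq T$, and every $\eta>0$
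\begin{equation}\label{laurent}
|y_k(t)|\leq C_{\eta,T}|\lambda|^m\eta^k/k!,\qquad|y_{-k}(t)|\leq C_T|\lambda|^m\lambda_0^k.
\end{equation}
Let $D=-i\,d/ds$ and $D^{-1}g(s)=i\int_0^sg$, and define
\[\Pi_pg(z):=\sum_{k\in\mathbb Z}y_k(z_d)\,(D^kg)(z\cdot b).\]
For $s\in J^{\delta/2}$ and $k\geq0$ we have $|D^kg(s)|\leq k!(2/\delta)^k\|g\|_{J^\delta}$ and $|D^{-k}g(s)|\leq|s|^k\|g\|_{J^\delta}/k!$. With $\eta=\delta/4$ in (\ref{laurent}) we obtain uniform convergence and the bound in i). On functions of $s=z\cdot b$ and $t=z_d$ the operator $P(D)$ acts as $P(bD_s+e_dD_t)$. Since $D^jD^k=D^{j+k}$ for $j\geq0$ and all $k\in\mathbb Z$, comparing coefficients in (\ref{ode}) gives $P(D)\Pi_pg=0$.

For $k\geq1$ we have $D^{-k}e^{i\lambda s}=\lambda^{-k}\big(e^{i\lambda s}-\sum_{j<k}(i\lambda s)^j/j!\big)$. So the identity in ii) holds with
\[h_p(z)=\sum_{j\geq0}\frac{(iz\cdot b)^j}{j!}\sum_{k>j}y_{-k}(z_d)\lambda^{j-k}.\]
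Because $|\lambda|\geq2\lambda_0$, the inner sum is at most $C_T|\lambda|^m\lambda_0^j$ in modulus.\hfill$\square$\\

We next pass from functions to operators. A family of numbers $(a_\alpha)_{\alpha\in\N_0^d}$ is \emph{subexponential} if $a_\alpha=O(e^{\varepsilon|\alpha|})$ for every $\varepsilon>0$, and \emph{exponentially bounded} if this holds for some $\varepsilon$. A family $(u_\alpha)$ in $\A(Q_\rho)$ is \emph{admissible} if for every $\varepsilon>0$ there is $\delta>0$ with $\|u_\alpha\|_{Q_\rho^\delta}=O(e^{\varepsilon|\alpha|})$.

For given $L$ let $\varphi_\alpha$ be the products of Chebyshev polynomials on $Q_L$. They are admissible in $\A(Q_L)$, and their suprema over any bounded subset of $\C^d$ are exponentially bounded. Every $f\in\A(Q_L)$ has an expansion $f=\sum c_\alpha(f)\varphi_\alpha$, where $c_\alpha$ is a measure on $Q_L$. For every $\delta>0$ there are $\varepsilon,C>0$ with
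\begin{equation}\label{chebyshev}
|c_\alpha(f)|\leq Ce^{-\varepsilon|\alpha|}\|f\|_{Q_L^\delta}.
\end{equation}
Consequently the continuous linear operators $\A(Q_L)\to\A(Q_\rho)$ are exactly the maps $f\mapsto\sum c_\alpha(f)u_\alpha$ with $(u_\alpha)$ admissible.

\begin{lem}\label{smoothing}
Let $0<\rho\leq\ell$ and $\delta>0$. Let $v_\alpha\in C^m(Q_{\ell+1})$ have subexponential norms, and let the functions $P(D)v_\alpha$ extend to $H^\infty(Q_{\ell+1}^\delta)$ with exponentially bounded norms. Then there is an admissible family $(u_\alpha)$ in $\A(Q_\ell)$ with $P(D)u_\alpha=P(D)v_\alpha$.

If in addition the $v_\alpha$ extend from $Q_{\rho+1}$ to $H^\infty(Q_{\rho+1}^\delta)$ with exponentially bounded norms, we can achieve that $(u_\alpha-v_\alpha)$ is bounded in $H^\infty(Q_\rho^{\delta'})$ for some $\delta'>0$.
\end{lem}

{\sc Proof.} We use the Gaussian sinc kernel of sampling theory. For $k\geq1$ let
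\[\theta_k(z)=\prod_{j=1}^de^{-kz_j^2}\,\frac{\sin kz_j}{\pi z_j},\qquad S_kv(z)=\int_{Q_{\ell+1}}\theta_k(z-y)v(y)\,dy.\]
For $|\Im z|\leq1$ we have $|\theta_k(z)|\leq k^d\exp(-k|\Re z|^2+2dk|\Im z|)$. We claim that there are $c,\delta',C>0$, independent of $k$ and $v$, with
\begin{align}
|S_kv(z)|&\leq Ck^de^{2dk|\Im z|}\|v\|_{Q_{\ell+1}}\qquad(|\Im z|\leq1),\label{S1}\\
\|P(D)S_kv-S_kP(D)v\|_{Q_\ell^{2\delta'}}&\leq Ce^{-ck}\|v\|_{C^m(Q_{\ell+1})},\label{S2}\\
\|S_kv-v\|_{Q_\rho^{2\delta'}}&\leq Ce^{-ck}\big(\|v\|_{Q_{\ell+1}}+\|v\|_{Q_{\rho+1}^\delta}\big).\label{S3}
\end{align}
In (\ref{S3}) $v$ is assumed to extend holomorphically to $Q_{\rho+1}^\delta$, and the same estimate holds with $\ell$ in place of $\rho$.

Estimate (\ref{S1}) is immediate. The difference in (\ref{S2}) consists of integrals over $\partial Q_{\ell+1}$, on which $\theta_k(z-y)$ and its derivatives up to order $m$ are $O(e^{-ck})$.

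For (\ref{S3}), first let $z\in Q_{\rho+1/2}$. The part of the integral outside $Q_{\rho+1}$ is exponentially small. In one variable, with $t=y-z$, move the remaining path to three sides of a rectangle of height $\eta<\min\{\delta,1/2\}$ in the upper half plane, and write the kernel as $e^{-kt^2}(e^{ikt}-e^{-ikt})/(2\pi it)$. The first term is $O(e^{-k\eta/2})$ on this path. The second term satisfies the same bound on the reflected path, and moving it there produces the residue $v(z)$. In $d$ variables we do this in one variable at a time, which costs a factor $O(k^{d-1})$. This gives the estimate on $Q_{\rho+1/2}$. It extends to $Q_\rho^{2\delta'}$, with a smaller $c$, by (\ref{S1}) and by (\ref{two constants}) applied to $\log|S_kv-v|$.

Now let $k=M(1+|\alpha|)$ with a large constant $M$. By (\ref{S2}), and by (\ref{S3}) applied to $P(D)v_\alpha$, the functions $P(D)S_kv_\alpha-P(D)v_\alpha$ are bounded in $H^\infty(Q_\ell^{2\delta'})$. By surjectivity on $H(Q_\ell^{2\delta'})$ and the open mapping theorem they are of the form $P(D)g_\alpha$, with $(g_\alpha)$ bounded in $H^\infty(Q_\ell^{\delta'})$. The family $u_\alpha=S_kv_\alpha-g_\alpha$ is admissible by (\ref{S1}), and the last assertion follows from (\ref{S3}).\hfill$\square$

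\begin{prop}\label{operators}
\begin{itemize}
\item[i)] For every $\rho>0$ there is a continuous linear operator $R:\A(Q_{\rho+2})\to\A(Q_\rho)$ with $P(D)Rf=f$.
\item[ii)] For every $r>0$ there is $\rho\geq r$ with the following property. For $\ell\geq\rho$, every admissible family in $\A_P(Q_\rho)$ is a sum $u_\alpha=v_\alpha+w_\alpha$, where $(v_\alpha)$ is admissible in $\A_P(Q_\ell)$ and the $w_\alpha\in H_P^\infty(B_r)$ have subexponential norms.
\end{itemize}
\end{prop}

{\sc Proof.} i) Take $L=\rho+2$ and a test function $\chi$, supported in $Q_L$, with $\chi=1$ near $Q_{\rho+1}$. Let $v_\alpha$ be the convolution of $\chi\varphi_\alpha$ with a fixed fundamental solution of $P(D)$. By Markov's inequality the norms of $v_\alpha$ in $C^m(Q_{\rho+1})$ grow at most polynomially. Lemma \ref{smoothing} yields an admissible family in $\A(Q_\rho)$ with $P(D)u_\alpha=\varphi_\alpha$.

ii) Choose $\rho_1$ for $r$ according to Proposition \ref{scalar} i). Take $r_1$ with $Q_{\rho_1+1}^1\subset B_{r_1}$, and choose $\rho$ for $r_1$ in the same way.

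For each $\varepsilon>0$, admissibility, Proposition \ref{scalar} i), and Cauchy's inequalities give decompositions $u_\alpha=v_\alpha'+w_\alpha'$ with $v_\alpha'\in\A_P(Q_{\ell+1})$, $w_\alpha'\in H_P^\infty(B_{r_1})$, and
\[\|v_\alpha'\|_{C^m(Q_{\ell+1})}+\|w_\alpha'\|_{B_{r_1}}\leq C_\varepsilon e^{\varepsilon|\alpha|}.\]
For each $\alpha$ select a decomposition for which the left hand side exceeds its infimum by at most $1$. These quantities are then subexponential.

Since $v_\alpha'=u_\alpha-w_\alpha'$, the $v_\alpha'$ have exponentially bounded norms in $H^\infty(Q_{\rho_1+1}^\delta)$ for some fixed $\delta>0$. Lemma \ref{smoothing} provides an admissible family $(v_\alpha'')$ in $\A_P(Q_\ell)$ such that
\[u_\alpha-v_\alpha''=w_\alpha'+(v_\alpha'-v_\alpha'')\]
has subexponential norms in $H_P^\infty(Q_{\rho_1}^{\delta'})$ for some fixed $\delta'>0$. A second application of Proposition \ref{scalar} i) splits these functions into two families with subexponential norms, one in $H_P^\infty(B_r)$ and one in a fixed space $H_P^\infty(Q_\ell^{\delta''})$. The latter is admissible, and we add it to $(v_\alpha'')$.\hfill$\square$

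\section{The right inverse}

\begin{theo}\label{main}
For $d\geq2$ and a polynomial $P$ of degree $m\geq1$ the following are equivalent.
\begin{itemize}
\item[i)] $P(D):\A(\R^d)\to\A(\R^d)$ has a continuous linear right inverse.
\item[ii)] $P^+(D):\A(\R^{d+1})\to\A(\R^{d+1})$ is surjective.
\item[iii)] $P(D):\A(\R^d)\to\A(\R^d)$ is surjective and $P_m$ has no elliptic factor.
\end{itemize}
\end{theo}

The new implication is from iii) to i). It rests on the following approximation of operators, whose error is controlled by the values of $f$ on an arbitrarily small ball.

\begin{prop}\label{key}
Assume (\ref{standing}). For every $r>0$ there is $r'\geq r$ with the following property. Let $L,\eta>0$, let $w_\alpha\in H_P^\infty(B_{r'})$ have subexponential norms, and put $Wf=\sum c_\alpha(f)w_\alpha$, with the Chebyshev coefficients for $Q_L$. Then there is a continuous linear operator $\Lambda:\A(\R^d)\to\A_P(\R^d)$ such that, whenever $f\in\A(\R^d)$ extends to $H^\infty(B_\eta)$, the function $Wf-\Lambda f$ extends holomorphically to $B_r$ and
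\[\|Wf-\Lambda f\|_{B_r}\leq\eta\|f\|_{B_\eta}.\]
\end{prop}

{\sc Proof.} Take $r'$ from Proposition \ref{scalar} ii) with $8r+1$ in place of $r$, and let $\nu_\alpha$ be the measure representing $w_\alpha$. Then
\begin{equation}\label{mass}
\int_\Gamma|\lambda|^me^{8r|\lambda|}\,d|\nu_\alpha|\leq C\|w_\alpha\|_{B_{r'}}.
\end{equation}
Let $n\in\N$, to be fixed at the end, and $\varepsilon=(9/16)^n$. For $a\in\C$ with $|a|=8r$ put
\[q_a(s):=\left(\frac{s(a+\bar a-s)}{64r^2}\right)^n.\]
This polynomial has real coefficients, $q_a(a)=1$, and $|q_a(s)|\leq\varepsilon$ for $|s|\leq2r$. For $G\in\A(\R)$, $\lambda\in\C$, and real $s$ define
\[g_{\lambda,G}(s):=\frac1{2\pi i}\int_{|a|=8r}e^{i\lambda a}\,\frac{G(1)-G(q_a(s))}{a-s}\,da.\]
The quotient under the integral equals
\[\frac{1-q_a(s)}{a-s}\int_0^1G'\big(q_a(s)+\sigma(1-q_a(s))\big)\,d\sigma,\]
and its first factor is a polynomial in $s$ with coefficients continuous in $a$. Given a compact interval $J\ni0$, choose a compact interval $I$ containing $1$ and all the sets $q_a(J)$. Then for every $\delta>0$ there are $\delta',C>0$, independent of $\lambda$ and $G$, with
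\begin{equation}\label{global}
\|g_{\lambda,G}\|_{J^{\delta'}}\leq Ce^{8r|\lambda|}\|G\|_{I^\delta}.
\end{equation}
If $G$ extends holomorphically to a neighbourhood of the disc $|t|\leq\varepsilon$, Cauchy's formula gives for real $s$ with $|s|<2r$
\[G(1)e^{i\lambda s}-g_{\lambda,G}(s)=\frac1{2\pi i}\int_{|a|=8r}e^{i\lambda a}\,\frac{G(q_a(s))}{a-s}\,da.\]
The right hand side is holomorphic in the disc $|s|<2r$, and there
\begin{equation}\label{local}
|G(1)e^{i\lambda s}-g_{\lambda,G}(s)|\leq2e^{8r|\lambda|}\sup_{|t|\leq\varepsilon}|G(t)|.
\end{equation}

For $f\in\A(\R^d)$ let $G_\alpha(t):=t\,c_\alpha(f(t\,\cdot))$, so that $G_\alpha\in\A(\R)$ and $G_\alpha(1)=c_\alpha(f)$. With $p=(b,\lambda,\tau)$ we define
\[\Lambda f:=\sum_\alpha\int_\Gamma\big(\Pi_pg_{\lambda,G_\alpha}+G_\alpha(1)h_p\big)\,d\nu_\alpha(p).\]

To prove convergence near a cube $Q_\rho$, let $J=[-\sqrt d\rho,\sqrt d\rho]$, let $I$ be as above, and take $L'$ with $tQ_L\subseteq Q_{L'}$ for all $t\in I$. Given $\delta_0>0$, there is $\delta>0$ such that $tz\in Q_{L'}^{\delta_0}$ for $t\in I^\delta$ and $z\in Q_L^\delta$. By (\ref{chebyshev}) there is $\varepsilon_0>0$ with
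\[\|G_\alpha\|_{I^\delta}\leq Ce^{-\varepsilon_0|\alpha|}\|f\|_{Q_{L'}^{\delta_0}}.\]
Since $b$ is real and $|b|<1$, we have $z\cdot b\in J^{\delta'/2}$ for $z\in Q_\rho^{\delta'/2}$. By (\ref{global}), Lemma \ref{waves}, and (\ref{mass}), the term with index $\alpha$ is therefore a holomorphic zero solution on $Q_\rho^{\delta'/2}$ of norm at most
\[Ce^{-\varepsilon_0|\alpha|}\|w_\alpha\|_{B_{r'}}\|f\|_{Q_{L'}^{\delta_0}}.\]
This is summable. Hence $\Lambda$ is continuous from $\A(Q_{L'})$ to $\A_P(Q_\rho)$, and thus from $\A(\R^d)$ to $\A_P(\R^d)$.

By Lemma \ref{waves} ii) we have, near $0$,
\[Wf-\Lambda f=\sum_\alpha\int_\Gamma\Pi_p\big(G_\alpha(1)e^{i\lambda\,\cdot}-g_{\lambda,G_\alpha}\big)\,d\nu_\alpha(p).\]
Let $n$ be so large that $tQ_L^1\subset B_\eta$ for all complex $t$ with $|t|\leq2\varepsilon$, and let $f$ extend to $H^\infty(B_\eta)$. Then $G_\alpha$ is holomorphic for $|t|<2\varepsilon$. By (\ref{chebyshev}) with $\delta=1$,
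\[\sup_{|t|\leq\varepsilon}|G_\alpha(t)|\leq C\varepsilon\,e^{-\varepsilon_1|\alpha|}\|f\|_{B_\eta},\]
where $C$ and $\varepsilon_1>0$ depend only on $L$ and $d$. Now apply (\ref{local}), Lemma \ref{waves} i) with $J=\{|s|\leq r\}$ and $\delta=T=r$, and (\ref{mass}). The series for $Wf-\Lambda f$ converges on $B_r$, and
\[\|Wf-\Lambda f\|_{B_r}\leq C\varepsilon\sum_\alpha e^{-\varepsilon_1|\alpha|}\|w_\alpha\|_{B_{r'}}\,\|f\|_{B_\eta}\]
with $C$ independent of $n$ and $f$. It remains to choose $n$ large.\hfill$\square$\\

{\sc Proof of Theorem \ref{main}.} Assume i), let $R$ be a right inverse, and fix $\rho$. In the (DF)-space $\A(Q_\rho)$, countably many continuous seminorms are always dominated by multiples of a single one. It follows that $f\mapsto Rf|_{Q_\rho}$ is continuous for the topology of some $\A(Q_L)$, and it extends to that space by density. The extension maps each $H^\infty(Q_L^\delta)$ continuously into some $H^\infty(Q_\rho^{\delta'})$. For $f\in\A(\R^{d+1})$ the map $t\mapsto f(\cdot,t)$ is holomorphic near each real point, with values in some $H^\infty(Q_L^\delta)$. So $u(x,t)=R(f(\cdot,t))(x)$ is real analytic and solves $P^+(D)u=f$. This proves ii).

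Assume ii). Restriction to $x_{d+1}=0$ shows that $P(D)$ is surjective. If $Z$ is an irreducible component of $V_0$, then $Z\times\C$ contains the real point $e_{d+1}$. By Lemma \ref{real points} for $P^+$, the real points are Zariski dense in $Z\times\C$, hence in $Z$. As $\dim Z\geq1$, there is a real point other than $0$ in $Z$. This proves iii).

Assume iii). This condition passes to the irreducible factors of $P$, and right inverses of the factors can be composed. After a rotation we may therefore assume (\ref{standing}). For $n\in\N$ let $r_n\geq n$ be the number $r'$ of Proposition \ref{key} for $r=n$. Choose an increasing sequence $\rho_n\geq r_n$ such that Proposition \ref{operators} ii) holds with $r=r_n$ and $\rho=\rho_n$, and put $L_n=\rho_n+2$.

We construct continuous linear operators $R_n:\A(Q_{L_n})\to\A(Q_{\rho_n})$ with $P(D)R_nf=f$ by induction. Proposition \ref{operators} i) gives $R_1$. Given $R_n$, it also gives a right inverse $R':\A(Q_{L_{n+1}})\to\A(Q_{\rho_{n+1}})$. The difference $R'-R_n$ maps $\A(Q_{L_{n+1}})$ into $\A_P(Q_{\rho_n})$, so it corresponds to an admissible family. Split this family as $v_\alpha+w_\alpha$ by Proposition \ref{operators} ii) with $\ell=\rho_{n+1}$, and set
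\[R_{n+1}f:=R'f-\sum_\alpha c_\alpha(f)v_\alpha,\qquad W_nf:=\sum_\alpha c_\alpha(f)w_\alpha.\]
Then $R_{n+1}-R_n=W_n$. Let $\Lambda_n$ be the operator which Proposition \ref{key} associates with $W_n$, $r=n$, and $\eta=2^{-n}$. On $B_n\cap\R^d$ define
\[Rf:=R_nf-\sum_{k<n}\Lambda_kf+\sum_{k\geq n}(W_kf-\Lambda_kf).\]

Let $U$ be a complex neighbourhood of $\R^d$, and choose $n_0$ with $\overline{B_{2^{-n_0}}}\subset U$. For $f\in H(U)$ and $k\geq n_0$ we have
\[\|W_kf-\Lambda_kf\|_{B_k}\leq2^{-k}\|f\|_{B_{2^{-n_0}}}.\]
So the tail of the series converges in $H^\infty(B_n)$ and depends continuously on $f\in H(U)$. The finitely many remaining terms are continuous from $H(U)$ to $\A(Q_\rho)$ for every cube $Q_\rho\subset B_n$. Because $R_{n+1}-R_n=W_n$, the definition does not depend on $n$. Thus $R$ is a linear map from $\A(\R^d)$ to itself which is continuous on every $H(U)$, hence continuous. Finally, $W_kf$ and $\Lambda_kf$ are zero solutions, so $P(D)Rf=f$.\hfill$\square$\\

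By Theorems \ref{PL} and \ref{main}, the existence of a right inverse on $\A(\R^d)$ depends only on the principal part. Together with the result of Doma\'nski \cite{Domanski} recalled in the introduction, Theorem \ref{main} shows that $P(D)$ has a continuous linear right inverse on $\A(\R^d)$ if and only if $P_m(D)$ has one on $C^\infty(\R^d)$.

Operators of real principal type are surjective on $\A(\R^d)$, see \cite{Hoermander73}. Hence each of them whose principal part has no elliptic factor has a right inverse. This applies to the ultrahyperbolic polynomial
\[H(\xi)=\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2,\]
with arbitrary lower order terms.

As in \cite{Kalmes}, one can use \cite[Theorem 11.1.12]{Hoermander} to find a hypoelliptic polynomial $P$ with principal part $H^4$. Like every hypoelliptic operator in more than one variable, $P(D)$ has no continuous linear right inverse on $C^\infty(\R^4)$, by a theorem of Vogt (see \cite{MTV90}). The Cauchy problem does not help either, since $H$ is not hyperbolic in any direction. Nevertheless, by Theorem \ref{main}, $P(D)$ has a continuous linear right inverse on $\A(\R^4)$.

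\end{document}
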